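\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\CAT}{\mathrm{CAT}}

\title{Trotter--Kato formulas without compactness\\ on CAT(1)-spaces and general metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Trotter--Kato product formula for finitely many lower semi-continuous, semi-convex
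functions on a complete $\CAT(1)$-space. The compactness, the boundedness and the control of the energy
assumed by Ohta and P\'alfia are all removed, and the partitions of time are arbitrary.
The result comes from a theorem valid in every complete metric space,
whose only hypothesis is a discrete evolution variational inequality for each summand.
This also removes the energy condition from a theorem of Cl\'ement and Maas.
We further establish the formula for products of the gradient flow semigroups.
For Hadamard spaces, this answers the question of Ba\v{c}\'ak whether local compactness can be dispensed with.
\end{abstract}

\section{Introduction}

Splitting is a basic method of approximating an evolution driven by a sum of potentials.
For convex functions on Hilbert spaces it is justified by the Trotter--Kato product formula of
Kato and Masuda~\cite{KM}, which asks of the domains only that they have a common point.
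After gradient flows had been constructed in singular spaces (\cite{Jo}, \cite{Ma}, \cite{AGS}),
the formula was carried over to several metric settings, with applications to
diffusion equations (\cite{CM}) and to metric geometry (\cite{BK}).

Let $\phi=\phi_1+\cdots+\phi_m$ be a sum of lower semi-continuous functions on a complete metric space $(X,d)$,
and denote by $J^{\phi_i}_{\tau}(x)$ the set of minimizers of $\phi_i+d^2(x,\cdot)/(2\tau)$.
Given step sizes $\tau_1,\tau_2,\ldots$ and an initial point $z^0$, the \emph{proximal splitting scheme} is
\begin{equation}\label{eq:prox}
z^k_0:=z^{k-1},\qquad z^k_i \in J^{\phi_i}_{\tau_k}(z^k_{i-1}) \quad (1 \le i \le m),\qquad z^k:=z^k_m.
\end{equation}
One expects $z^k$ to approach $\xi(\tau_1+\cdots+\tau_k)$, where $\xi$ is the gradient curve of $\phi$.
Ohta and P\'alfia \cite[Theorem~5.4]{OP} proved this for two semi-convex functions on a $\CAT(1)$-space,
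or on a space with their ``commutativity'' and a $K$-convex squared distance, under two further conditions:
\begin{enumerate}[(A)]
\item $X$ is bounded and both functions have compact sub-level sets;
\item the total increase of each function during the steps made for the other one is bounded,
uniformly in the partition.
\end{enumerate}
Cl\'ement and Maas~\cite{CM} need no compactness in their abstract theorem, but they impose a condition of type (B).
Such a condition is restrictive. For instance, (B) fails as soon as a step for one function
leaves the domain of the other, which is the normal situation in the presence of a constraint.
For convex functions on $\CAT(0)$-spaces and equal step sizes,
Stojkovic~\cite{St} and Ba\v{c}\'ak~\cite{Ba} needed neither (A) nor (B).
Their arguments rest on the non-expansiveness of the resolvents, which is lost in positive curvature.
The version with semigroups,
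\begin{equation}\label{eq:semi}
\xi(t)=\lim_{n \to \infty}\big( S^m_{t/n} P_m \cdots S^1_{t/n} P_1 \big)^n \xi(0),
\end{equation}
where $S^i$ is the gradient flow of $\phi_i$ and $P_i$ is the projection to the closure of its domain,
is proved in \cite{Ba} when one of the domains is locally compact.
Whether this hypothesis can be dropped is left there as an open question.

We show that, on every complete $\CAT(1)$-space, \eqref{eq:prox} converges for arbitrary partitions
and \eqref{eq:semi} holds, with neither (A) nor (B) (Theorem~\ref{th:CAT}).
In fact no geometry is needed beyond the one-step inequality
\[ (1+\lambda_i\tau)d^2(x',y) \le d^2(x,y)+2\tau\{\phi_i(y)-\phi_i(x')\}-\kappa d^2(x,x') \]
for a step $x \mapsto x'$ and all $y$, with some $\kappa>0$.
In an arbitrary complete metric space, this inequality for the summands yields both the existence of the
gradient flow of the sum and the convergence of the splitting scheme (Theorem~\ref{th:main}).
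It also leads to \eqref{eq:semi}, given suitable projections (Corollary~\ref{cr:semi}).
These results apply to Wasserstein spaces, and show that the energy condition of \cite{CM} is superfluous.
For spaces with the commutativity, we remove (A) and (B) when $K>0$.
When $K \le 0$ we remove (A), and (B) gives way to the weaker requirement that the sum of the squared step lengths
tend to $0$ (Theorem~\ref{th:comm}).
We do not know whether this last requirement is necessary, and we obtain no rate of convergence.

The difficulty is that, without (B), the points $z^k_i$ may have infinite energy $\phi$,
so that they cannot be used as test points for the evolution variational inequality.
Without (A) there is no limit point to be used in their place.
We pass to an ultrapower of $X$, where the sum has a relaxation $\psi$,
and observe that fine cycles obey every lower bound of $\psi$
that is written in terms of finitely many distances (Lemma~\ref{lm:key}).
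This estimate is used twice. It first shows that polygons of nearly steepest descent for $\psi$
satisfy an approximate evolution variational inequality.
That inequality is itself a lower bound of $\psi$, so the same estimate forces all fine schemes to follow the polygon.
Therefore the schemes form a Cauchy sequence in $X$.

Some of the tools have earlier sources.
Ultrapowers were brought into this problem by Stojkovic~\cite{St}.
The one-step inequality goes back to \cite{KM} in Hilbert spaces, and to \cite{AGS}, \cite{CM}, \cite{OP} in metric spaces.
The doubling of variables in \S\ref{ssc:comp} is that of \cite[Chapter~4]{AGS}.
The idea of locating a nearly steepest point by testing a flow against it comes from the error estimates of
Muratori and Savar\'e~\cite{MS1}, where the flow is assumed to exist,
and descent with a linear penalty is in the spirit of \cite{Ek}.
Among recent works, \cite{MS2} studies the stability of gradient flows without compactness
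under a condition on the slopes, \cite{La} gives a new criterion for the existence of the flow of a single function,
and \cite{Pi} contains a probabilistic product formula in nonpositive curvature.
To the best of our knowledge, they do not yield the theorems below.

The article is organized as follows.
Section~\ref{sc:prel} introduces the schemes and the ultrapower.
In Section~\ref{sc:key} we prove the key lemma and construct the polygons.
The product formulas in metric spaces are proved in Section~\ref{sc:TK},
and Section~\ref{sc:CAT} applies them to spaces with the commutativity and to $\CAT(1)$-spaces.

\section{Preliminaries}\label{sc:prel}

Throughout, $(X,d)$ is a complete metric space, $\phi_1,\ldots,\phi_m:X \lra (-\infty,\infty]$
are lower semi-continuous, and $\phi:=\sum_i \phi_i$.
We write $D(\phi):=\{\phi<\infty\}$, assume that it is nonempty, and fix $o \in D(\phi)$.
Given $\lambda_1,\ldots,\lambda_m \in \R$, put
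\[ \lambda:=\sum_{i=1}^m \lambda_i, \qquad \mu:=\max\Big\{ 1,\sum_{i=1}^m |\lambda_i| \Big\}. \]
We also assume that, for some $A>0$,
\begin{equation}\label{eq:Q}
\phi_i \ge -A\{1+d^2(o,\cdot)\} \qquad (1 \le i \le m).
\end{equation}
This bound will be a consequence of the other hypotheses in each of our theorems.

\subsection{Gradient curves}

A continuous curve $\xi$ in $X$, defined on $[0,\infty)$ or $[0,T]$, is called a \emph{gradient curve} of $\phi$
if it satisfies the \emph{evolution variational inequality}
\begin{equation}\label{eq:EVI}
\frac{d^2(\xi(t),y)-d^2(\xi(s),y)}{2}
 +\int_s^t \Big\{ \frac{\lambda}{2}d^2\big(\xi(r),y\big)+\phi\big(\xi(r)\big) \Big\} dr \le (t-s)\phi(y)
\end{equation}
for all $s<t$ and $y \in D(\phi)$.
We use the following facts, valid in any metric space (see \cite[\S 3]{MS1}, in particular Theorem~3.5).
Two gradient curves satisfy $d(\xi(t),\zeta(t)) \le e^{-\lambda t}d(\xi(0),\zeta(0))$.
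Thus a gradient curve is determined by its initial point, and does not change if $\lambda$ is lowered.
The function $\phi\circ\xi$ is non-increasing, and for $\tau>0$ and $y \in D(\phi)$ we have
\begin{equation}\label{eq:flow}
(1+\lambda\tau')d^2\big(\xi(\tau),y\big) \le d^2\big(\xi(0),y\big)+2\tau'\big\{\phi(y)-\phi\big(\xi(\tau)\big)\big\},
\qquad \tau':=\int_0^{\tau}e^{\lambda r}\,dr.
\end{equation}

\subsection{Splitting schemes}

\begin{definition}[Steps and cycles]
A pair $(x,x') \in X \times D(\phi_i)$ is a \emph{$(\phi_i,\tau)$-step} with \emph{constant} $\kappa$
and \emph{error} $\beta \ge 0$ if, for all $y \in D(\phi_i)$,
\begin{equation}\label{eq:step}
(1+\lambda_i\tau)d^2(x',y) \le d^2(x,y)+2\tau\{\phi_i(y)-\phi_i(x')\}-\kappa d^2(x,x')+\beta.
\end{equation}
It is \emph{exact} if $\beta=0$.
A tuple $\bm{a}=(a_0,\ldots,a_m)$ is a \emph{$\tau$-cycle} if each $(a_{i-1},a_i)$ is a $(\phi_i,\tau)$-step.
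Its error is the sum of the $m$ errors. We set
\[ E(\bm{a}):=\sum_{i=1}^m \phi_i(a_i), \qquad q(\bm{a}):=\sum_{i=1}^m d^2(a_{i-1},a_i). \]
\end{definition}

For a partition $0=t_0<t_1<\cdots$ with $t_k \to \infty$, put $\tau_k:=t_k-t_{k-1}$ and $|\bm{\tau}|:=\sup_k \tau_k$.
A \emph{scheme} consists of an initial point $z^0$ and $\tau_k$-cycles $\bm{z}^k=(z^k_0,\ldots,z^k_m)$,
with errors $\beta_k$, such that $z^k_0=z^{k-1}$ and $z^k:=z^k_m$.
A sequence of schemes, whose index we suppress, is \emph{admissible for $p \in X$} if
\[ |\bm{\tau}| \to 0, \qquad z^0 \to p, \qquad \sum_{t_k \le T}\beta_k \to 0 \quad \text{for all } T>0. \]
It \emph{converges to} a curve $\xi$ if $\max\{d(z^k_i,\xi(t_k)) \,|\, t_k \le T,\ 0 \le i \le m\} \to 0$ for all $T>0$.

\begin{assumption}\label{as:H}
There are $\kappa>0$, $\tau_*>0$ and a set $Z \supset D(\phi)$ such that,
for every $x \in Z$ and $\tau \in (0,\tau_*)$, some exact $\tau$-cycle with constant $\kappa$
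starts at $x$ and ends in $Z$.
\end{assumption}

Notice that a single cycle starting at $o$ gives \eqref{eq:Q}, by \eqref{eq:step}.
In most applications $Z=X$, and this is our convention whenever Assumption~\ref{as:H} is not in force.

\begin{lemma}[A priori estimates]\label{lm:apri}
Consider steps with nonnegative constants.
\begin{enumerate}[{\rm (i)}]
\item Schemes which start in a given bounded set, and have small $|\bm{\tau}|$ and $\sum_{t_k \le T}\beta_k \le 1$,
remain in a common bounded set up to time $T$.
\item For $y \in \ol{D(\phi_i)}$, every $(\phi_i,\tau)$-step satisfies $d^2(x',y) \le d^2(x,y)+o(1)$.
\item For $y \in D(\phi)$, every $\tau$-cycle whose $i$-th step has constant $\kappa_i$ satisfies
\[ \frac{d^2(a_m,y)-d^2(a_0,y)}{2\tau} \le \phi(y)-E(\bm{a})+\frac{\mu}{2}d^2(a_0,y)
 +\frac{\beta-\sum_i \kappa_i d^2(a_{i-1},a_i)}{2\tau}+o(1). \]
\end{enumerate}
Here $o(1) \to 0$ as $\tau,\beta \to 0$, for fixed $y$, uniformly for $x$ and $a_0$ in bounded sets.
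\end{lemma}

\begin{proof}
For $y \in D(\phi_i)$, \eqref{eq:Q} bounds $\phi_i(y)-\phi_i(x')$ from above by a multiple of $1+d^2(x',y)$.
Hence \eqref{eq:step} gives, for small $\tau$,
\[ 1+d^2(x',y) \le (1+C_y\tau)\{1+d^2(x,y)+\beta\}. \]
Iterating this with $y=o$ shows (i).
We also obtain (ii) for $y \in D(\phi_i)$, and then for $y \in \ol{D(\phi_i)}$ by approximation, since $x$ and $x'$ stay bounded.
For (iii), sum \eqref{eq:step} over $i$ and use $d^2(a_i,y) \le d^2(a_0,y)+o(1)$ in the terms containing $\lambda_i$.
\end{proof}

\subsection{Ultrapowers}

Fix a non-principal ultrafilter $\omega$ on $\N$.
The \emph{ultrapower} $X^{\omega}$ consists of the classes $[x_n]$ of bounded sequences in $X$
for the pseudo-distance $\lim_{\omega}d(x_n,y_n)$.
It is a complete metric space containing $X$ isometrically (see \cite[Chapter~I.5]{BH}). Define
\[ \phi_i^{\omega}(x):=\inf\Big\{ \lim_{\omega}\phi_i(x_n) \,\Big|\, x=[x_n] \Big\},
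 \qquad \psi:=\sum_{i=1}^m \phi_i^{\omega}, \]
where, for $i=m$, only representatives lying in $Z$ are allowed.
We stress that each summand may use its own representative.
The functions $\phi_i^{\omega}$ satisfy \eqref{eq:Q}, and $\psi \le \phi$ on $X$.
In particular Lemma~\ref{lm:apri} holds in $X^{\omega}$, where $E$ is formed with the $\phi_i^{\omega}$.

Taking $\lim_{\omega}$ in \eqref{eq:step} along representatives of the test point,
we see that a cycle in $X$ ending in $Z$ is a cycle in $X^{\omega}$, with the same constant and error.
Likewise, for a fixed small $\tau$, a sequence of exact $\tau$-cycles with constant $\kappa$,
which start in a bounded set and end in $Z$, defines an exact $\tau$-cycle in $X^{\omega}$.
(The points and their energies are bounded, by testing with $y=o$.)
Every point of $D(\psi)$ has a representative in $Z$.
Therefore, under Assumption~\ref{as:H}, exact schemes with constant $\kappa$ in $X^{\omega}$
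can be started from any point of $D(\psi)$, for all fine partitions.

The next lemma, an instance of the countable saturation of ultrapowers, is our substitute for compactness.

\begin{lemma}[Saturation]\label{lm:sat}
Let $(a^l_1,\ldots,a^l_m)$, $l \in \N$, be a bounded sequence of tuples in $X^{\omega}$ such that
$\max_{i,j}d(a^l_i,a^l_j) \to 0$ and $\sup_l \sum_i \phi^{\omega}_i(a^l_i)<\infty$.
Let $Y \subset X^{\omega}$ be finite. Then there is $u \in X^{\omega}$ such that, along a subsequence,
\[ \psi(u) \le \lim_{l \to \infty}\sum_{i=1}^m \phi^{\omega}_i(a^l_i), \qquad
 d(u,y)=\lim_{l \to \infty}d(a^l_m,y) \quad \text{for all } y \in Y. \]
\end{lemma}

\begin{proof}
We may assume that $o \in Y$ and that the limits exist.
Fix representatives $y=[y_n]$ for $y \in Y$ (the constant one for $o$), and $a^l_i=[a^l_{i,n}]$ with
$\lim_{\omega}\phi_i(a^l_{i,n})<\phi_i^{\omega}(a^l_i)+1/l$ and $a^l_{m,n} \in Z$.
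Let $N_l$ be the set of $n \ge l$ such that $\phi_i(a^l_{i,n})<\phi_i^{\omega}(a^l_i)+1/l$ for all $i$,
and such that all mutual distances among the $a^l_{i,n}$ and $y_n$ are within $1/l$ of those among the $a^l_i$ and $y$.
Then $N_l \in \omega$.
Let $l(n)$ be the largest $l$ with $n \in N_l$, or $1$ if there is none.
Since $l(n) \ge l$ on $N_l$, we have $\lim_{\omega}l(n)=\infty$.
Hence the $m$ bounded sequences $(a^{l(n)}_{i,n})_{n \in \N}$ represent one and the same point $u$,
which has the required properties.
\end{proof}

We call $f:X^{\omega} \lra \R$ \emph{elementary} if it is a continuous function of the distances to finitely many fixed points.

\begin{corollary}\label{cr:sat}
Let $f$ be elementary.
\begin{enumerate}[{\rm (i)}]
\item If $\psi+f$ has bounded sub-level sets, then it attains its infimum.
\item If $f \le \psi$, then for every bounded set $B \subset X^{\omega}$ and $\delta>0$ there is $\Lambda>0$ such that
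$E(\bm{a})+\Lambda q(\bm{a}) \ge f(a_m)-\delta$ for all $\bm{a} \in B^{m+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Y$ consist of the points defining $f$.
For (i), apply Lemma~\ref{lm:sat} to a minimizing sequence $a^l_1=\cdots=a^l_m$.
If (ii) fails, then there are $\bm{a}^l \in B^{m+1}$ with $E(\bm{a}^l)+lq(\bm{a}^l)<f(a^l_m)-\delta$.
On $B$, the function $f$ is bounded and $E$ is bounded below, so that $q(\bm{a}^l) \to 0$.
Lemma~\ref{lm:sat} then gives a point with $\psi(u) \le f(u)-\delta$, a contradiction.
\end{proof}

\section{Key lemma}\label{sc:key}

We work in $X^{\omega}$ in this section.
The following estimate replaces $E(\bm{a})$, which is measured at $m$ different points,
with a quantity depending only on the end point of the cycle.
It does not require Assumption~\ref{as:H}.

\begin{lemma}[Key lemma]\label{lm:key}
Fix $\kappa>0$, $y \in D(\psi)$ and an elementary function $f \le \psi$.
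Then every $\tau$-cycle in $X^{\omega}$ with constant $\kappa$ and error $\beta$ satisfies
\[ \frac{d^2(a_m,y)-d^2(a_0,y)}{2\tau} \le \psi(y)-f(a_m)+\frac{\mu}{2}d^2(a_0,y)+\frac{\beta}{2\tau}+o(1), \]
where $o(1) \to 0$ as $\tau,\beta \to 0$, uniformly for $a_0$ in bounded sets.
\end{lemma}

\begin{proof}
The cycles in question lie in a bounded set.
Given $\delta>0$, take $\Lambda$ from Corollary~\ref{cr:sat}(ii).
If $\tau \le \kappa/(2\Lambda)$, then $E(\bm{a})+\kappa q(\bm{a})/(2\tau) \ge f(a_m)-\delta$.
Substitute this into Lemma~\ref{lm:apri}(iii).
\end{proof}

\subsection{Nearly steepest descent}

In this subsection we suppose Assumption~\ref{as:H}.
For $x \in D(\psi)$ and $g,b \ge 0$, consider the lower bound
\begin{equation}\label{eq:slope}
\psi(w) \ge \psi(x)-g\,d(x,w)-b\,d^2(x,w) \qquad \text{for all } w \in X^{\omega}.
\end{equation}
We say that $x$ has \emph{slope at most $g$} if \eqref{eq:slope} holds with $b=\mu/2$
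(this is the global slope of \cite{MS1}).
The gradient flow of $\psi$ is not yet available, but fine schemes can play its role for finitely many test points.

\begin{lemma}\label{lm:test}
Assume \eqref{eq:slope}, put $c:=b+\mu/2$ and take $0<h \le 1/(4c)$.
For any finite set $Y \subset D(\psi)$ there are points $u_N$ such that, as $N \to \infty$,
$d(x,u_N) \le gh(1+4ch)+o(1)$ and, for all $y \in Y$,
\[ \frac{d^2(u_N,y)-d^2(x,y)}{2h} \le \psi(y)-\psi(x)+\frac{\mu}{2}\{d(x,y)+2gh\}^2
 +g^2h\Big(\frac{1}{2}+4ch\Big)+o(1). \]
\end{lemma}

\begin{proof}
Take an exact scheme $w^0=x,w^1,\ldots$ with equal steps $\sigma:=h/N$,
and put $u_N:=w^N$ and $\rho_k:=\max_{l \le k}d(x,w^l)$.
Apply Lemma~\ref{lm:key}, with $f$ the right-hand side of \eqref{eq:slope}.
We obtain $\delta_N \downarrow 0$ such that, for $k \le N$ and $y \in Y \cup \{x\}$,
\begin{equation}\label{eq:test}
\frac{d^2(w^k,y)-d^2(w^{k-1},y)}{2\sigma} \le \psi(y)-\psi(x)+g\rho_k+b\rho_k^2+\frac{\mu}{2}d^2(w^{k-1},y)+\delta_N.
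\end{equation}
The choice $y=x$ gives
\[ \rho_k^2 \le \rho_{k-1}^2+2\sigma(g\rho_k+c\rho_k^2+\delta_N), \]
which is trivial when $\rho_k=\rho_{k-1}$.
Summing over $k$ and using $ch \le 1/4$, we find $\rho_N \le 4gh+2\sqrt{h\delta_N}$.
Thus $G_N:=g+c\rho_N \le G+o(1)$, where $G:=g(1+4ch) \le 2g$.
The recursion implies $(\rho_k-\sigma G_N)^2 \le \rho_{k-1}^2+\nu$ with $\nu:=\sigma^2G_N^2+2\sigma\delta_N$,
and hence $\rho_k \le k\sigma G_N+\sqrt{k\nu}$ by induction.
Since $N\nu \to 0$, we have $\rho_k \le Gk\sigma+o(1)$ uniformly in $k \le N$.
This proves the first claim.
For the second, average \eqref{eq:test} over $k$, and use $d(w^{k-1},y) \le d(x,y)+2gh+o(1)$ together with
\[ \frac{gGh}{2}+\frac{bG^2h^2}{3} \le \frac{g^2h}{2}+2cg^2h^2+\frac{4}{3}cg^2h^2
 \le g^2h\Big(\frac{1}{2}+4ch\Big). \qedhere \]
\end{proof}

\begin{lemma}\label{lm:steep}
\begin{enumerate}[{\rm (i)}]
\item If \eqref{eq:slope} holds for some $b$, then $x$ has slope at most $g$.
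\item Let $x$ have slope at most $g$, and let $\eta \ge 0$ and $0<h \le 1/(4\mu)$.
If $d(x,x')=gh$ and $\psi(x') \le \psi(x)-(g-\eta)d(x,x')$, then for all $y \in D(\psi)$
\[ \frac{d^2(x',y)-d^2(x,y)}{2h} \le \psi(y)-\psi(x)+2\mu d^2(x,y)+\eta g+12\mu g^2h. \]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequality $d^2(u,y) \ge d^2(v,y)-2d(v,y)d(u,v)$, valid for any three points.

(i) With $u=u_N$ and $v=x$, it bounds the left-hand side in Lemma~\ref{lm:test} from below by
$-g(1+4ch)d(x,y)+o(1)$. Let $N \to \infty$ and then $h \to 0$.

(ii) Apply Lemma~\ref{lm:test} with $c=\mu$ and $Y=\{x',y\}$. The test point $x'$ gives
\begin{align*}
d^2(u_N,x') &\le g^2h^2-2(g-\eta)gh^2+9\mu g^2h^3+g^2h^2+8\mu g^2h^3+o(1) \\
&= h^2\theta^2+o(1), \qquad \theta^2:=2\eta g+17\mu g^2h.
\end{align*}
Put $r:=d(x,y)$. The test point $y$, with the above inequality for $u=u_N$ and $v=x'$, now gives
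\[ \frac{d^2(x',y)-d^2(x,y)}{2h} \le \psi(y)-\psi(x)+\frac{\mu}{2}(r+2gh)^2+\frac{3}{2}g^2h+\theta(r+gh). \]
We conclude by $\frac{\mu}{2}(r+2gh)^2 \le \mu r^2+g^2h$,
by $\theta(r+gh) \le \theta^2/2+r^2+g^2h/4$, and by $\mu \ge 1$.
\end{proof}

\subsection{Polygons}

\begin{definition}\label{df:poly}
An \emph{$\ve$-polygon} on $[0,T]$ consists of points $x_0,\ldots,x_n \in D(\psi)$,
times $0=s_0<\cdots<s_n$ with $s_n \ge T$, and numbers $\ve_j \ge 0$, with the following properties.
Writing $h_j:=s_j-s_{j-1}$, we have
\begin{equation}\label{eq:poly}
\psi(x_j) \le \psi(x_{j-1}), \qquad d(x_{j-1},x_j) \le \ve,
\end{equation}
$\sum_j h_j\ve_j \le \ve$, and $\psi \ge f_j$ on $X^{\omega}$ for the elementary functions
\[ f_j(w):=\psi(x_{j-1})+\frac{d^2(x_j,w)-d^2(x_{j-1},w)}{2h_j}-2\mu d^2(x_{j-1},w)-\ve_j. \]
We say that $p$ \emph{admits polygons} if, for all $T,\ve>0$,
there is an $\ve$-polygon on $[0,T]$ with $d(p,x_0) \le \ve$.
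\end{definition}

\begin{proposition}\label{pr:poly}
Under Assumption~$\ref{as:H}$, every $p \in \ol{D(\phi)}$ admits polygons.
\end{proposition}

\begin{proof}
Take $p' \in D(\phi)$ close to $p$.
For small $\sigma>0$, the function $\psi+d^2(p',\cdot)/(2\sigma)$ has a minimizer $x_0$ by Corollary~\ref{cr:sat}(i),
and $x_0 \to p'$ as $\sigma \to 0$ by \eqref{eq:Q}.
The minimality and the triangle inequality give \eqref{eq:slope} at $x_0$ with $g=d(p',x_0)/\sigma$ and $b=1/(2\sigma)$.
By Lemma~\ref{lm:steep}(i), we can thus fix $x_0$ with $d(p,x_0) \le \ve$ and with slope at most some $g_0>0$.

Let $0<\eta \le 1/16$. Suppose that $x_{j-1}$ has slope at most $g_{j-1}$,
and that $g_{j-1}>\sqrt{\eta}$ and $s_{j-1}<T$. Put
\[ \Theta(r):=(g_{j-1}-\eta)r+\frac{3\mu}{2}r^2. \]
With $r=d(x_{j-1},w)$, we have $\psi(w)+\Theta(r) \ge \psi(x_{j-1})-\eta r+\mu r^2$.
Hence the left-hand side has a minimizer $x_j$.
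Comparing it with $w=x_{j-1}$, we find that $d_j:=d(x_{j-1},x_j)$ satisfies
\[ d_j \le \eta/\mu, \qquad \psi(x_j) \le \psi(x_{j-1})-(g_{j-1}-\eta)d_j. \]
Since $\Theta$ is increasing, the minimality also gives
$\psi(w) \ge \psi(x_j)+\Theta(d_j)-\Theta(d_j+d(x_j,w))$ for all $w$.
By Lemma~\ref{lm:steep}(i), $x_j$ has slope at most
\[ g_j:=g_{j-1}-\eta+3\mu d_j>0. \]
Set $h_j:=d_j/g_{j-1}$ and $s_j:=s_{j-1}+h_j$, and note that $h_j \le \sqrt{\eta}/\mu \le 1/(4\mu)$.

As $g_j \le (1+3\mu h_j)g_{j-1}$, we have $g_j \le G:=g_0e^{3\mu T}$ as long as $s_j<T$.
The construction stops after finitely many steps.
Indeed, otherwise $\sum_j d_j \le GT$, and $g_j=g_0-j\eta+3\mu\sum_{l \le j}d_l$ would become negative.
Discard the steps with $d_j=0$.
For the others, Lemma~\ref{lm:steep}(ii) shows $\psi \ge f_j$ with $\ve_j:=\eta G+12G^2\sqrt{\eta}$.

If the construction stops with $s_j<T$, then $g_j \le \sqrt{\eta}$.
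We then add a last step with $x_{j+1}:=x_j$, $h_{j+1}:=T$ and $\ve_{j+1}:=\eta$.
It satisfies $\psi \ge f_{j+1}$ because $\sqrt{\eta}\,r+\mu r^2/2 \le 2\mu r^2+\eta$.
In either case $s_n \le 2T+1$, and we obtain an $\ve$-polygon by choosing $\eta$ small.
\end{proof}

\section{Trotter--Kato product formulas}\label{sc:TK}

\subsection{The main theorems}

\begin{theorem}[Product formula in metric spaces]\label{th:main}
Let Assumption~$\ref{as:H}$ hold and take $p \in \ol{D(\phi)}$.
Then $\phi$ has a unique gradient curve $\xi:[0,\infty) \lra X$ with $\xi(0)=p$.
Moreover, every sequence of schemes which is admissible for $p$, has a fixed positive constant,
and satisfies $z^k \in Z$ for $k \ge 1$, converges to $\xi$.
\end{theorem}

The conditions $(A_1)$ and $(A_2)$ of \cite{CM} imply Assumption~\ref{as:H}
with $m=2$, $\lambda_i=0$, $\kappa=1$ and $Z=D(\phi)$.
Hence the energy condition $(A_3)$ is not needed for the convergence in \cite[Theorem~1.1]{CM}.

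By \eqref{eq:flow}, a piece of a gradient curve is a step with constant $0$, which Theorem~\ref{th:main} does not cover.
The next theorem allows such steps.

\begin{theorem}[Steps with constant $0$]\label{th:weak}
Let Assumption~$\ref{as:H}$ hold, and take $p$ and $\xi$ as above.
Let $I \subset \{1,\ldots,m\}$ satisfy
\begin{equation}\label{eq:dom}
D(\phi_{i-1}) \subset \ol{D(\phi_i)} \quad \text{for all } i \in I, \qquad \text{where } \phi_0:=\phi_m.
\end{equation}
Consider a sequence of exact schemes with equal steps $\tau \to 0$ and $z^0 \to p$,
whose $i$-th steps have constant $0$ for $i \in I$ and constant $\kappa>0$ for $i \notin I$.
Then it converges to $\xi$.
\end{theorem}

\begin{corollary}[Product of semigroups]\label{cr:semi}
Suppose that, for some $\kappa>0$, all $i$ and all small $\tau$,
an exact $(\phi_i,\tau)$-step with constant $\kappa$ starts from every point of $X$.
Let $P_i:X \lra \ol{D(\phi_i)}$ satisfy
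\[ d^2(P_ix,y) \le d^2(x,y)-\kappa d^2(x,P_ix) \qquad \text{for all } x \in X,\ y \in \ol{D(\phi_i)} \]
$($the identity will do if $D(\phi_i)$ is dense$)$.
Then each $\phi_i$ has a gradient flow $S^i$ on $\ol{D(\phi_i)}$,
and \eqref{eq:semi} holds for all $\xi(0) \in \ol{D(\phi)}$, uniformly for $t$ in bounded intervals.
\end{corollary}

\begin{example}
(1) On the $L^2$-Wasserstein space over $\R^n$, let each $\phi_i$ be $\lambda_i$-convex along generalized geodesics
with arbitrary base points. By the argument of \cite[Theorem~4.1.2, Lemma~9.2.7]{AGS},
proximal steps exist for small $\tau$ and are exact steps with $\kappa=1$.
Thus \eqref{eq:prox} converges with no relation between the functionals other than $D(\phi) \neq \emptyset$.
Corollary~\ref{cr:semi} applies, with $P_i=\mathrm{id}$, to the sum of the entropy and
the potential energy of any semi-convex function $V:\R^n \lra \R$.

(2) Neither the positivity of the constant in Theorem~\ref{th:main} nor the condition \eqref{eq:dom} can be omitted.
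On $\R$, let $\phi_1$ be the indicator function of $(-\infty,0]$,
let $\phi_2(y)=-y$ for $y \ge 0$ and $\phi_2=\infty$ elsewhere, and put $\lambda_i=0$.
For $x \ge 0$, the triple $(x,-x,x+\tau)$ is an exact $\tau$-cycle with constant $0$.
This yields $z^k=k\tau$, although $D(\phi)=\{0\}$.
\end{example}

\subsection{A comparison estimate}\label{ssc:comp}

The following lemma is stated for $(X^{\omega},\psi)$, and holds with the same proof for $(X,\phi)$.
From here on, $o(1)$ refers to the limit along a sequence of schemes, and is uniform in $k$ with $t_k \le T$.

\begin{lemma}\label{lm:comp}
Let $0<\ve \le 1$. Take $x_0,\ldots,x_n \in D(\psi)$ satisfying \eqref{eq:poly} and $d(p,x_0) \le \ve$,
and times $0=s_0<\cdots<s_n$ with $s_n \ge T$.
Put $x(s):=x_{j-1}$ on $[s_{j-1},s_j)$ and $x(s_n):=x_n$.
Consider a sequence of schemes with nonnegative constants, admissible for $p$.
Suppose that, for all but finitely many of them, there is an integrable function $R$ such that
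$\int_0^{t_k}R\,ds \le L\ve$ and
\begin{align}
&\frac{d^2(z^k,x_l)-d^2(z^{k-1},x_l)}{2\tau_k}+\frac{d^2(x_j,z^k)-d^2(x_{j-1},z^k)}{2h_j} \nonumber\\
&\le \psi(x_l)-\psi(x_{j-1})+2\mu\{d^2(z^{k-1},x_l)+d^2(z^{k-1},x_{j-1})\}+R(s) \label{eq:comp}
\end{align}
whenever $t_k \le T$, $0 \le l \le n$ and $s \in (t_{k-1},t_k) \cap (s_{j-1},s_j)$.
Then $d^2(z^k_i,x(t_k)) \le C\ve+o(1)$ for all $i$ and $t_k \le T$,
where $C$ depends only on $\mu$, $T$ and $L$.
\end{lemma}

\begin{proof}
Let $\bar{d}^2(s;w)$ and $\bar{\psi}(s)$ be the piecewise affine functions of $s$
which take the values $d^2(x_j,w)$ and $\psi(x_j)$ at $s_j$.
They are Lipschitz in $s$, uniformly for $w$ in bounded sets. By \eqref{eq:poly},
\[ \bar{\psi}(s) \le \psi\big(x(s)\big), \qquad d^2\big(x(s),w\big) \le 2\bar{d}^2(s;w)+2\ve^2. \]
Put $V_k:=\bar{d}^2(t_k;z^k)$.
Take the convex combination of \eqref{eq:comp} over $l$ with the weights that define $\bar{d}^2(t_{k-1};\cdot)$,
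and integrate over $s \in (t_{k-1},t_k)$. The left-hand side becomes
\[ \frac{\bar{d}^2(t_{k-1};z^k)-V_{k-1}}{2}+\frac{V_k-\bar{d}^2(t_{k-1};z^k)}{2}=\frac{V_k-V_{k-1}}{2}. \]
On the right-hand side, the schemes being bounded, we have
$\bar{\psi}(t_{k-1})-\psi(x(s)) \le o(1)$ and $d^2(z^{k-1},x(s)) \le 2V_{k-1}+2\ve^2+o(1)$. Therefore
\[ V_k-V_{k-1} \le \tau_k\{12\mu V_{k-1}+8\mu\ve^2+o(1)\}+2\int_{t_{k-1}}^{t_k}R\,ds. \]
Summing up and applying the discrete Gronwall lemma, we obtain
\[ V_k \le e^{12\mu T}\{\ve^2+8\mu T\ve^2+2L\ve+o(1)\}. \]
This proves the claim for the points $z^k$.
Finally, Lemma~\ref{lm:apri}(ii) for the finitely many points $x_j$ gives
$d^2(z^k_i,x(t_{k-1})) \le d^2(z^{k-1},x(t_{k-1}))+o(1)$,
while $d(x(t_{k-1}),x(t_k)) \le \ve$ once $|\bm{\tau}|<\min_j h_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We isolate the part of the argument which does not use Assumption~\ref{as:H}.

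\begin{proposition}\label{pr:conv}
Suppose that $p \in X$ admits polygons.
Then every sequence of schemes in $X$ which is admissible for $p$, has a fixed positive constant,
and satisfies $z^k \in Z$ for $k \ge 1$, converges to a gradient curve $\xi$ of $\phi$ with $\xi(0)=p$.
\end{proposition}

\begin{proof}
Fix $T>0$, $\ve \in (0,1]$ and an $\ve$-polygon on $[0,T]$ with $d(p,x_0) \le \ve$.
Regard the schemes as schemes in $X^{\omega}$,
and apply Lemma~\ref{lm:key} to the finitely many pairs $f=f_j$, $y=x_l$.
Since $d^2(x_{j-1},z^k) \le d^2(x_{j-1},z^{k-1})+o(1)$, we obtain \eqref{eq:comp} with
\[ R(s)=\ve_j+\frac{\beta_k}{2\tau_k}+o(1). \]
Thus Lemma~\ref{lm:comp} applies with $L=2$, and $d^2(z^k_i,x(t_k)) \le C\ve+o(1)$.

Here $\ve$ is arbitrary, and the step function $x(\cdot)$ has finitely many jumps, each of size at most $\ve$.
Hence the curves equal to $z^k$ on $[t_k,t_{k+1})$ form a uniformly Cauchy sequence on $[0,T]$.
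They lie in the complete space $X$.
Their limit $\xi$ is uniformly approximated by the step functions $x(\cdot)$ as $\ve \to 0$, so it is continuous.
We have $\xi(0)=p$, and the schemes converge to $\xi$.

The functions $\phi_i$ are lower semi-continuous and bounded below on bounded sets, so that Fatou's lemma gives
\begin{equation}\label{eq:Fatou}
\liminf \sum_{s<t_k \le t}\tau_kE(\bm{z}^k) \ge \int_s^t \phi\big(\xi(r)\big)\,dr.
\end{equation}
Now take $y \in D(\phi)$, sum \eqref{eq:step} over $i$ and over $k$ with $s<t_k \le t$,
and drop the terms containing $\kappa$. In the limit we obtain \eqref{eq:EVI}.
\end{proof}

Under Assumption~\ref{as:H}, exact schemes in $Z$ can be started from points of $D(\phi)$ tending to $p$.
Hence Propositions~\ref{pr:poly} and \ref{pr:conv} give a gradient curve from $p$.
Since it is unique, they also give the convergence of all the other sequences.
This completes the proof of Theorem~\ref{th:main}. \qed

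\subsection{Proofs of Theorem~\ref{th:weak} and Corollary~\ref{cr:semi}}

The points of a cycle are now not known to be close to one another.
We test a fixed auxiliary scheme against them, changing the test point at every step.
The cost of these changes will telescope in time.

\begin{proof}[Proof of Theorem~$\ref{th:weak}$]
We work in $X$. Fix $T>0$ and $\ve \in (0,1]$, and let $B$ be a bounded set containing the given schemes
up to time $T$ for small $\tau$.
Take $x_0 \in D(\phi)$ with $d(p,x_0) \le \ve$, and let $\zeta$ be the gradient curve from $x_0$.
Put $h:=T/n$, $s_j:=jh$ and $x_j:=\zeta(s_j)$, where $n$ is so large that
\[ d\big(x_{j-1},\zeta(s)\big) \le \ve \quad \text{for } s \in [s_{j-1},s_j], \qquad h\{\phi(x_0)-\phi(x_n)\} \le \ve. \]
Let $(\bm{w}^l)$ be an exact scheme from $x_0$ with equal steps $\sigma:=h/M$, as provided by Assumption~\ref{as:H}.
Write $L_j:=\{(j-1)M+1,\ldots,jM\}$.
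By Theorem~\ref{th:main}, \eqref{eq:Fatou} and the monotonicity of $\phi\circ\zeta$,
we can fix $M$ so large that, for all $j$,
\begin{equation}\label{eq:aux}
\begin{gathered}
d(w^l_i,x_{j-1}) \le 2\ve \quad (l \in L_j), \qquad \frac{1}{M}\sum_{l \in L_j}E(\bm{w}^l) \ge \phi(x_j)-\ve, \\
|d^2(w^{jM},v)-d^2(x_j,v)| \le h\ve \quad (v \in B).
\end{gathered}
\end{equation}
Only finitely many points $w^l_i$ are involved, and they stay fixed as $\tau \to 0$.

Let $\bm{a}=\bm{z}^k$ be a cycle of the given scheme with $t_k \le T$, and let $l \in L_j$.
Testing the $i$-th step of $\bm{w}^l$ with $a_i \in D(\phi_i)$, we have
\begin{equation}\label{eq:w}
d^2(w^l_i,a_i) \le d^2(w^l_{i-1},a_i)+2\sigma\{\phi_i(a_i)-\phi_i(w^l_i)\}+|\lambda_i|\sigma d^2(w^l_i,a_i).
\end{equation}
In the last term, $d^2(w^l_i,a_i) \le 2d^2(x_{j-1},a_0)+8\ve^2+o(1)$ by \eqref{eq:aux} and Lemma~\ref{lm:apri}(ii).
In the first term on the right we replace $a_i$ with $a_{i-1}$.
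If $i \in I$, then $w^l_{i-1} \in D(\phi_{i-1}) \subset \ol{D(\phi_i)}$,
and Lemma~\ref{lm:apri}(ii) for the step $(a_{i-1},a_i)$ gives
\[ d^2(w^l_{i-1},a_i) \le d^2(w^l_{i-1},a_{i-1})+o(1). \]
If $i \notin I$, then all the points being bounded, we have
\[ d^2(w^l_{i-1},a_i)-d^2(w^l_{i-1},a_{i-1}) \le C'd(a_{i-1},a_i)
 \le \frac{\kappa\sigma}{\tau}d^2(a_{i-1},a_i)+o(1). \]
Put $E'(\bm{a}):=E(\bm{a})+\kappa\sum_{i \notin I}d^2(a_{i-1},a_i)/(2\tau)$.
Summing \eqref{eq:w} over $i$ yields
\[ \frac{d^2(w^l,a_m)-d^2(w^{l-1},a_0)}{2\sigma} \le E'(\bm{a})-E(\bm{w}^l)+\mu d^2(x_{j-1},a_0)+4\mu\ve^2+o(1). \]
We average this over $l \in L_j$ and use \eqref{eq:aux}.
With $H_j:=(2h)^{-1}\sum_{l \in L_j}d^2(w^{l-1},\cdot)$, we obtain for small $\tau$
\[ \frac{d^2(x_j,a_m)-d^2(x_{j-1},a_m)}{2h}
 \le E'(\bm{a})-\phi(x_j)+\mu d^2(x_{j-1},a_0)+H_j(a_0)-H_j(a_m)+7\mu\ve. \]
Add the inequality of Lemma~\ref{lm:apri}(iii), with $y$ any one of $x_0,\ldots,x_n$.
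Then $E'(\bm{a})$ cancels, and we arrive at \eqref{eq:comp} for $\phi$, with
\[ R(s)=\phi(x_{j-1})-\phi(x_j)+H_j(z^{k-1})-H_j(z^k)+8\mu\ve. \]

Consider the contribution of $H_j$ to $\int_0^{t_k}R\,ds$.
The intervals of the partition contained in $[s_{j-1},s_j]$ all have length $\tau$,
so they contribute $\tau$ times a telescoping sum.
At most two other intervals overlap $(s_{j-1},s_j)$.
As $H_j$ is bounded on $B$, the contribution is $O(\tau)$.
Therefore $\int_0^{t_k}R\,ds \le (2+8\mu T)\ve$ for small $\tau$,
and Lemma~\ref{lm:comp} gives $d^2(z^k_i,x(t_k)) \le C\ve+o(1)$.
Since $d(x(t),\xi(t)) \le (1+e^{\mu T})\ve$ on $[0,T]$ and $\ve$ is arbitrary, the schemes converge to $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cr:semi}$]
The flows $S^i$ exist by Theorem~\ref{th:main} with $m=1$.
We lower all the $\lambda_i$ to a common value $\lambda_0 \le 0$, which preserves \eqref{eq:step} and changes no gradient curve.
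By \eqref{eq:flow}, for $x \in \ol{D(\phi_i)}$ the pair $(x,S^i_{\tau}x)$ is then an exact $(\phi_i,\tau')$-step with constant $0$,
where $\tau'=\int_0^{\tau}e^{\lambda_0r}\,dr$ does not depend on $i$.
Let $\iota_i$ be the indicator function of $\ol{D(\phi_i)}$, with parameter $0$.
Then $(x,P_ix)$ is an exact $(\iota_i,\tau')$-step with constant $\kappa$.

The $2m$ functions $\iota_1,\phi_1,\ldots,\iota_m,\phi_m$ have the sum $\phi$.
They satisfy Assumption~\ref{as:H}, and \eqref{eq:dom} holds for the set $I$ of even indices.
Given any sequence $T_n \in (0,T]$, apply Theorem~\ref{th:weak} with $\tau=T_n/n$.
Since $\tau'/\tau \to 1$, the distance between $(S^m_{\tau}P_m \cdots S^1_{\tau}P_1)^n\xi(0)$ and $\xi(T_n)$ tends to $0$.
This is the asserted uniform convergence.
\end{proof}

\section{Applications to CAT(1)-spaces}\label{sc:CAT}

A function $f$ is \emph{$\lambda$-convex} along a minimal geodesic $\gamma:[0,1] \lra X$ if
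\[ f\big(\gamma(s)\big) \le (1-s)f\big(\gamma(0)\big)+sf\big(\gamma(1)\big)
 -\frac{\lambda}{2}(1-s)s\,d^2\big(\gamma(0),\gamma(1)\big) \quad \text{for } s \in [0,1]. \]
It is called $\lambda$-convex if any two points of $D(f)$ are joined by such a geodesic.
If $\phi_i$ is $\lambda_i$-convex, then it satisfies \eqref{eq:Q}.
Indeed, $\phi_i \ge \phi_i(o)-1$ on a closed ball of some radius $r$ about $o$,
and the convexity gives $\phi_i \ge \phi_i(o)-1-d(o,\cdot)/r-|\lambda_i|d^2(o,\cdot)/2$.

\subsection{Spaces with the commutativity}\label{ssc:comm}

We first consider the setting of \cite[\S 4, Case~II]{OP}, without its coercivity hypothesis.
Suppose that a minimal geodesic $\gamma_{xy}$ from $x$ to $y$ is given for all $x,y \in X$.
Along these geodesics, let each $\phi_i$ be $\lambda_i$-convex and each $d^2(x,\cdot)$ be $K$-convex, for some $K \in \R$.
Assume the \emph{commutativity}:
\[ \lim_{s \downarrow 0}\frac{d^2(\gamma_{vy}(s),x)-d^2(v,x)}{s}
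 =\lim_{s \downarrow 0}\frac{d^2(\gamma_{vx}(s),y)-d^2(v,y)}{s} \qquad (v,x,y \in X). \]
By the $K$-convexity, the right-hand side is at most $d^2(x,y)-d^2(v,y)-\frac{K}{2}d^2(x,v)$.
Now let $v \in D(\phi_i)$ minimize $\phi_i+\sum_r c_rd^2(x_r,\cdot)/2+\delta d(v,\cdot)$, where $c_r,\delta \ge 0$.
Comparing $v$ with $\gamma_{vy}(s)$ and letting $s \downarrow 0$, as in \cite[Lemma~3.1]{OP}, we have for $y \in D(\phi_i)$
\begin{equation}\label{eq:var}
\phi_i(v)+\frac{\lambda_i}{2}d^2(v,y) \le \phi_i(y)
 +\sum_r \frac{c_r}{2}\Big\{ d^2(x_r,y)-d^2(v,y)-\frac{K}{2}d^2(x_r,v) \Big\}+\delta d(v,y).
\end{equation}
In particular, $(x,x')$ is an exact $(\phi_i,\tau)$-step with constant $K/2$ for every $x' \in J^{\phi_i}_{\tau}(x)$.

\begin{theorem}\label{th:comm}
In the above setting, consider a sequence of proximal schemes \eqref{eq:prox}
with $|\bm{\tau}| \to 0$ and $z^0 \to p \in \ol{D(\phi)}$.
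\begin{enumerate}[{\rm (i)}]
\item If $K>0$, then Assumption~$\ref{as:H}$ holds with $Z=X$.
The schemes exist for small $|\bm{\tau}|$, and converge to the gradient curve of $\phi$ from $p$.
\item If $K \le 0$, then the same convergence holds provided that $\sum_{t_k \le T}q(\bm{z}^k) \to 0$ for all $T>0$.
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite[Theorem~5.4]{OP} one has $\sum_{t_k \le T}q(\bm{z}^k)=O(|\bm{\tau}|)$,
by the proof of \cite[Lemma~5.5(ii)]{OP}. Thus Theorem~\ref{th:comm} contains Case~II of that theorem for every $K$.

\begin{proof}
(i) For small $\tau$, independently of $x$, the function $\phi_i+d^2(x,\cdot)/(2\tau)$ is bounded below and
$(\lambda_i+K/(2\tau))$-convex with $\lambda_i+K/(2\tau)>0$.
Its minimizing sequences are Cauchy, so $J^{\phi_i}_{\tau}(x)$ is a single point.
Hence Assumption~\ref{as:H} holds with $\kappa=K/2$, and Theorem~\ref{th:main} applies.

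(ii) The cycle $\bm{z}^k$ has constant $1$ and error $(1+|K|/2)q(\bm{z}^k)$, so the sequence is admissible.
By Proposition~\ref{pr:conv}, it suffices to show that $p$ admits polygons.
Let $0<\sigma \le 1/(16mA)$ and $x \in X^{\omega}$, and let $x'$ minimize $\psi+d^2(x,\cdot)/(2\sigma)$,
with the minimum value $M$. We claim that, for all $y \in D(\psi)$,
\begin{equation}\label{eq:psi}
\psi(x')+\frac{\lambda}{2}d^2(x',y) \le \psi(y)+\frac{1}{2\sigma}\Big\{ d^2(x,y)-d^2(x',y)-\frac{K}{2}d^2(x,x') \Big\}.
\end{equation}
We use a penalization as in \cite[Lemma~3.1]{CIL}.
For $\Lambda \ge 8A$ and $a=(a_1,\ldots,a_m) \in (X^{\omega})^m$, put $Q(a):=\sum_{i \ge 2}d^2(a_1,a_i)$ and
\[ F(a):=\sum_{i=1}^m \phi_i^{\omega}(a_i)+\frac{d^2(x,a_1)}{2\sigma}+\frac{d^2(x',a_1)}{2}+\frac{\Lambda}{2}Q(a). \]
By \eqref{eq:Q}, $F(a) \ge d^2(x,a_1)/(4\sigma)+\Lambda Q(a)/4-C$, where $C$ is independent of $\Lambda$.
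Define $F_n$ on $X^m$ in the same way, using the $\phi_i$ and representatives $x=[x_n]$, $x'=[x'_n]$.
It obeys a similar bound, uniformly in $n$.
Ekeland's principle \cite{Ek} gives $a^n \in X^m$ which satisfies $F_n(a^n) \le \inf F_n+1/n$
and minimizes $b \mapsto F_n(b)+n^{-1}\sum_i d(a^n_i,b_i)$.
The sequence $(a^n)$ is bounded, and its class $a \in (X^{\omega})^m$ satisfies
\[ F(a) \le \lim_{\omega}\inf F_n \le F(x',\ldots,x')=M. \]
Apply \eqref{eq:var} to each coordinate $a^n_i$, choosing a representative of $y$ separately for each $i$.
Take $\lim_{\omega}$, optimize the representatives, and sum over $i$.
The terms $\pm\frac{\Lambda}{2}\{d^2(a_1,y)-d^2(a_i,y)\}$ cancel, and we find
\begin{align}
\sum_{i=1}^m \Big\{ \phi_i^{\omega}(a_i)+\frac{\lambda_i}{2}d^2(a_i,y) \Big\}
&\le \psi(y)+\frac{1}{2\sigma}\Big\{ d^2(x,y)-d^2(a_1,y)-\frac{K}{2}d^2(x,a_1) \Big\} \nonumber\\
&\quad +\frac{1}{2}\Big\{ d^2(x',y)-d^2(a_1,y)-\frac{K}{2}d^2(x',a_1) \Big\}-\frac{K\Lambda}{2}Q(a). \label{eq:pen}
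\end{align}
Let $\Lambda \to \infty$. Then $a$ remains bounded and $Q(a) \to 0$.
Lemma~\ref{lm:sat} with $Y=\{x,x'\}$ provides a subsequence and a point $u$ with
\[ \psi(u)+\frac{d^2(x,u)}{2\sigma}+\frac{d^2(x',u)}{2}+\limsup\frac{\Lambda}{2}Q(a) \le M. \]
The first two terms add up to at least $M$.
Hence $u=x'$, and along the subsequence we have $a_i \to x'$, $\Lambda Q(a) \to 0$ and
$\lim\sum_i \phi_i^{\omega}(a_i) \ge \psi(x')$.
Passing to the limit in \eqref{eq:pen} proves \eqref{eq:psi}.

Now fix $x_0 \in D(\phi)$ with $d(p,x_0) \le \ve$, and let $x_j$ minimize $\psi+d^2(x_{j-1},\cdot)/(2\sigma)$,
for $1 \le j \le n:=\lceil T/\sigma \rceil$. Put $h_j:=\sigma$ and $\Delta_j:=\psi(x_{j-1})-\psi(x_j)$.
Then $d^2(x_{j-1},x_j) \le 2\sigma\Delta_j$, and $\sum_j \Delta_j$ is bounded as $\sigma \to 0$
by the standard a priori estimate for minimizing movements (\cite[Lemma~3.2.2]{AGS}, \cite[Lemma~2.3]{OP}).
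By \eqref{eq:psi} and $d^2(x_j,y) \le 2d^2(x_{j-1},y)+4\sigma\Delta_j$,
we have $\psi \ge f_j$ with $\ve_j:=(1+2\mu\sigma+|K|/2)\Delta_j$.
This is an $\ve$-polygon for small $\sigma$.
\end{proof}

\subsection{CAT(1)-spaces of arbitrary diameter}

Let $X$ be a complete (geodesic) $\CAT(1)$-space.
Suppose that each $\phi_i$ is $\lambda_i$-convex and that $\phi$ is $\lambda$-convex.
The latter is automatic if all distances are less than $\pi$,
or if the $\phi_i$ are $\lambda_i$-convex along all minimal geodesics.
Then $\phi$ and the $\phi_i$ have gradient curves starting from all points of the closures of their domains
(\cite[Theorem~4.8, \S 4.6]{OP}, \cite[Theorem~3.14]{MS1}).
Denote by $S^i$ the gradient flow of $\phi_i$, and by $P_ix$ the nearest point to $x$ in $\ol{D(\phi_i)}$,
when it exists and is unique.

\begin{theorem}[Trotter--Kato formulas on $\CAT(1)$-spaces]\label{th:CAT}
Take $p \in \ol{D(\phi)}$ and $T>0$, and let $\xi$ be the gradient curve of $\phi$ from $p$.
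\begin{enumerate}[{\rm (i)}]
\item For arbitrary partitions with $|\bm{\tau}| \to 0$ and initial points $z^0 \to p$,
the scheme \eqref{eq:prox} is eventually uniquely defined up to time $T$, and
$\max_{t_k \le T}\max_i d(z^k_i,\xi(t_k)) \to 0$.
\item The product in \eqref{eq:semi} is defined for large $n$, and converges to $\xi(t)$ uniformly in $t \in [0,T]$.
\end{enumerate}
\end{theorem}

For convex functions on a Hadamard space, (ii) answers the question in \cite[\S 1]{Ba} affirmatively.
(This case is also immediate from Corollary~\ref{cr:semi} with $\kappa=1$.)
A simple example for (i) is the unit sphere of an infinite-dimensional Hilbert space,
with $\phi_1$ the restriction of a continuous linear functional
and $\phi_2$ the indicator function of a closed ball of radius less than $\pi/2$.
Here (A) fails, and so does (B) whenever a step for $\phi_1$ leaves the ball.

\begin{proof}
Put $r:=\pi/6$. For $c \in \ol{D(\phi)}$, let $U$ be the closed ball of radius $r$ about $c$.
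It is convex, and satisfies the commutativity and the $K$-convexity with some $K>0$
(\cite[Lemma~2.8, (3.1)]{OP}).
Thus the functions $\phi_i|_U$ are in the setting of Theorem~\ref{th:comm}(i).
The same is true of the indicator functions of the sets $C_i:=\ol{D(\phi_i) \cap U}$,
which are convex because geodesics in $U$ depend continuously on their end points.
In particular, the nearest point map to $C_i$ is well defined on $U$ and gives exact steps with constant $K/2$.

We claim that, for small $\tau$, a cycle of type (i) or (ii) starting in the open ball $B(c,r/4)$
is well defined, and is a cycle for these functions on $U$.
(In (ii) we use $\lambda_0$ and $\tau'$ as in the proof of Corollary~\ref{cr:semi}.)
Fix $y \in D(\phi)$ with $d(c,y)<r/30$, and let $x \in B(c,r/3)$.
Then $d(x,y)<r/2$, while $d(x,w)>2r/3$ for $w \notin U$.
By \eqref{eq:Q}, for $\tau$ small independently of $x$,
the function $\phi_i+d^2(x,\cdot)/(2\tau)$ is larger at every $w \notin U$ than at $y$.
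Hence $J^{\phi_i}_{\tau}(x)$ is the single point obtained by minimizing over $U$.
Similarly, the points of $\ol{D(\phi_i)}$ within distance $d(x,y)$ of $x$ lie in $B(c,r)$ and thus in $C_i$,
so that $P_ix$ is the nearest point in $C_i$.
For $x \in \ol{D(\phi_i)}$, the pair $(x,S^i_{\tau}x)$ is a step in $X$ by \eqref{eq:flow},
and hence a step in $U$ if both points lie in $U$.
By Lemma~\ref{lm:apri}(ii), each of these operations increases the distance to $y$ by at most $o(1)$.
Since $r/4+2r/30<r/3$, the whole cycle stays in $B(c,r/3)$, and the claim follows.

Choose $0=T_0<\cdots<T_N=T$ with $\xi([T_{l-1},T_l]) \subset B(\xi(T_{l-1}),r/8)$ for all $l$.
Suppose that the schemes are defined and converge to $\xi$ up to time $T_{l-1}$, and put $c:=\xi(T_{l-1})$.
Restart each scheme at its last node not exceeding $T_{l-1}$. The new initial points tend to $c$.
Follow the scheme until $z^k \notin B(c,r/4)$ for the first time,
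and continue it from there by proximal steps in $U$, with the same step sizes.
By the claim, we obtain a sequence of schemes in $U$.
Theorem~\ref{th:main} applies to it in case (i), and Theorem~\ref{th:weak} in case (ii).
It therefore converges to the gradient curve of $\phi|_U$ from $c$,
which by uniqueness is $\xi(T_{l-1}+\cdot)$ on $[0,T_l-T_{l-1}]$.
This curve stays in $B(c,r/8)$, so eventually no modification takes place up to time $T_l$.
Thus the original schemes are defined and converge up to time $T_l$, and we conclude by induction on $l$.
The uniformity in $t$ in (ii) follows as in the proof of Corollary~\ref{cr:semi}.
\end{proof}

\end{document}
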